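\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{claim}{\textit{Claim}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\define}[1]{\emph{#1}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\intd}{\,\mathrm{d}}
\newcommand{\condex}[2]{\mathbb{E}({#1}\vert{#2})}
\DeclareMathOperator*{\avg}{Avg}
\DeclareMathOperator*{\mean}{M}
\DeclareMathOperator{\lp}{L}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\BS}{BS}

\begin{document}

\begin{abstract}
We prove the multiple recurrence theorem of Furstenberg and Katznelson and the norm convergence theorem of Tao, in their original non-triangular form, for any number of commuting actions of many solvable groups of exponential growth.
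These include all finitely generated metabelian groups of finite rank, the lamplighter groups and the affine groups of countable fields.
The characteristic factors are the Host--Kra factors of an abelian normal subgroup.
\end{abstract}

\title{The Furstenberg--Katznelson Averages for Commuting Actions of Solvable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $T_1,\dots,T_k$ be commuting, measure-preserving actions of a countable amenable group $G$ on a probability space $(X,\mathscr{B},\mu)$, and let $\Phi$ be a left F{\o}lner sequence in $G$.
When $G = \mathbb{Z}$ the averages
\begin{equation}
\label{eqn:average}
\frac{1}{|\Phi_n|} \sum_{g \in \Phi_n} T_1^g f_1 \cdot T_2^g f_2 \cdots T_k^g f_k
\end{equation}
are the subject of two basic theorems.
Furstenberg and Katznelson \cite{FK78} proved that they exhibit multiple recurrence, and Tao \cite{Tao08} proved that they converge in norm.
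Both theorems hold for finitely generated nilpotent groups, by work of Leibman \cite{Lei98}, Walsh \cite{Wal12} and Zorin-Kranich \cite{ZK16}.

Beyond nilpotent groups the usual inductions break down, because $g \mapsto (T_1^g)^{-1} T_2^g$ is neither an action nor a polynomial map.
There are also counterexamples close by.
Bergelson and Hindman \cite{BH92} found topological ones for commuting actions of non-commutative groups.
Bergelson and Leibman \cite{BL04} showed that every finitely generated solvable group of exponential growth has actions in which recurrence and convergence fail for the powers of two of its elements.
Since the work of Bergelson, McCutcheon and Zhang \cite{BMZ97}, the theory has therefore been developed for the \define{triangular} averages, in which $T_j^g$ is replaced by $T_j^g \cdots T_k^g$.
For these Zorin-Kranich \cite{ZK16} proved convergence, Robertson \cite{Rob16} found characteristic factors and proved recurrence for $k = 3$ under ergodicity assumptions, and Austin \cite{Aus16} proved recurrence for all $k$.
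The question with which \cite{Rob16} begins, whether the Furstenberg--Katznelson theorem itself holds for commuting actions of groups, is not addressed by these results.

In this paper we answer that question affirmatively, for every $k$, for the standard solvable groups of exponential growth.
A group has \define{finite rank} if there is a bound on the number of elements needed to generate its finitely generated subgroups.

\begin{theorem}
\label{thm:main}
Suppose that $G$ has a finite-index subgroup of one of the following kinds:
\begin{enumerate}
\item[(a)] a finitely generated abelian-by-nilpotent group of finite rank;
\item[(b)] a wreath product $F \wr H$, where $F$ is finite and abelian, and $H$ is either finitely generated and nilpotent or a Baumslag--Solitar group $\BS(1,n)$ with $n \ge 2$;
\item[(c)] an affine group $R \rtimes H$, where $R$ is a countable integral domain whose non-zero ideals have finite index and $H \le R^\times$.
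\end{enumerate}
Let $T_1,\dots,T_k$ be commuting, measure-preserving actions of $G$ on $(X,\mathscr{B},\mu)$.
Then for all $f_1,\dots,f_k$ in $\lp^\infty(\mu)$ the averages \eqref{eqn:average} converge in $\lp^2(\mu)$ along every left F{\o}lner sequence, to a limit independent of the sequence.
Moreover, for each $\delta > 0$ there is $c = c(G,k,\delta) > 0$ such that
\begin{equation*}
\lim_{n \to \infty} \frac{1}{|\Phi_n|} \sum_{g \in \Phi_n} \mu\big(B \cap (T_1^g)^{-1} B \cap \cdots \cap (T_k^g)^{-1} B\big) \ge c
\end{equation*}
whenever $\mu(B) \ge \delta$.
\end{theorem}

Class (a) contains $\BS(1,n)$ and all metabelian polycyclic groups, among them $\mathbb{Z}^d \rtimes_A \mathbb{Z}$ for every $A$ in $\mathrm{GL}_d(\mathbb{Z})$.
Class (b) contains the lamplighter groups and groups of derived length three.
In (c) one can take any countable field or any ring of $S$-integers.
No ergodicity is assumed.
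Individual return times can of course be found inside abelian subgroups, but those subgroups have density zero unless $G$ is virtually abelian.
The theorem shows that the return times are syndetic, and gives a multidimensional Szemer\'edi theorem in these groups (Corollary~\ref{cor:combinatorial}).

The proof begins with a description of characteristic factors.
We write an abelian normal subgroup $N$ of $G$ additively and put $b \cdot t = btb^{-1}$.
Call $N$ \define{eccentric} in $G$ if there are an infinite set $E \subset G$ and an integer $q$ such that the subgroup
\begin{equation}
\label{eqn:eccentric}
\sum_{i=2}^q \{ b_i \cdot t - b_1 \cdot t \,:\, t \in N \}
\end{equation}
has finite index in $N$ whenever $b_1,\dots,b_q \in E$ are distinct.
We show in Theorem~\ref{thm:characteristic} that if $G$ is any amenable group and $N$ is eccentric, then each $f_j$ in \eqref{eqn:average} can be replaced by its projection on a Host--Kra factor of the single action $T_j|_N$.
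These factors are much simpler than those for commuting transformations, which involve the invariant sets of the $T_i^{-1} T_j$.
The reason is that the directions governing an average over the coset $Ng$ move with $g$, so that the concatenation method of Tao and Ziegler \cite{TZ16} applies.

The main difficulty then is uniformity.
The average over each coset $Ng$ converges, but at a rate depending on $g$, and a F{\o}lner set may meet each coset in a different, arbitrarily remote place.
We overcome this by using the abelian Furstenberg--Katznelson theorem as a tool for proving convergence.
Its uniform lower bound forces whatever is seen at one place in a coset to lie in the support of what is seen at a typical place.
We show that in the limit this support is uniquely ergodic, using results of Candela and Szegedy \cite{CS23} and of Ackelsberg, Jamneshan and Shalom \cite{AJS26}.
So all places give the same average.

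We do not settle the question for all amenable groups, or even for all solvable ones.
The limits of the method are described in Section~\ref{sec:further}.

Section~\ref{sec:preliminaries} collects background material, and Section~\ref{sec:concatenation} contains the concatenation estimate.
The characteristic factors are obtained in Section~\ref{sec:characteristic} and their structure is recalled in Section~\ref{sec:nilspace}.
In Section~\ref{sec:lifting} we lift convergence from a subgroup $H$ to $NH$.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:recurrence}, and Section~\ref{sec:further} gives some consequences and an example.

\section{Preliminaries}
\label{sec:preliminaries}

Groups are countable and discrete, probability spaces are standard, and actions preserve the measure.
Functions are real-valued unless we say otherwise.
We write $T^g f = f \circ T^g$ and use $\avg$ for the average over a finite set or multiset.

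A bounded function $u$ from an amenable group $G$ to a Hilbert space has \define{mean} $L$, written $\mean_{g} u(g) = L$, if its averages along every left F{\o}lner sequence converge in norm to $L$.
Right translates of a left F{\o}lner sequence again form one.
Hence $u$ has mean $L$ if and only if for each $\epsilon > 0$ there is a finite multiset $F$ in $G$ with
\begin{equation}
\label{eqn:meanCriterion}
\sup_{g \in G} \Big\| \avg_{b \in F} u(bg) - L \Big\| \le \epsilon.
\end{equation}
A uniform limit of functions with means has a mean.

\begin{lemma}
\label{lem:fubini}
Let $G = NH$ be amenable, where $N$ is a normal subgroup and $H$ is a subgroup.
\begin{enumerate}
\item A bounded function that is constant on the cosets of $N$ has mean $L$ on $G$ if and only if its restriction to $H$ has mean $L$.
\item If $u$ has a mean on $G$ and $\mean_{t \in N} u(tg)$ exists for every $g$, then
\begin{equation*}
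\mean_{g \in G} u(g) = \mean_{a \in H} \mean_{t \in N} u(ta).
\end{equation*}
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) the criterion \eqref{eqn:meanCriterion} involves only the images of $F$ and $g$ in $G/N$.
For (2), put $\bar u(g) = \mean_t u(tg)$.
Conjugation by $b$ is an automorphism of $N$, so $\bar u(bg) = \mean_t u(btg)$.
Thus $\bar u$ inherits \eqref{eqn:meanCriterion} from $u$, and (1) applies.
\end{proof}

In particular, a mean on a direct product can be computed one variable at a time, in either order, provided the inner means exist.
The means we need on abelian and nilpotent groups exist by the following case of Theorem~1.1 in \cite{ZK16}, which extends \cite{Wal12}.

\begin{theorem}
\label{thm:walsh}
Let $\gamma_1,\dots,\gamma_l$ be homomorphisms from an amenable group into a nilpotent group of measure-preserving transformations of $(X,\mathscr{B},\mu)$.
Then $h \mapsto \prod_i f_i \circ \gamma_i(h)$ has a mean in $\lp^2(\mu)$ for all $f_1,\dots,f_l$ in $\lp^\infty(\mu)$.
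\end{theorem}

Given commuting actions $T_1,\dots,T_k$ and a measurable set $B$, put
\begin{equation*}
B_g = B \cap (T_1^g)^{-1} B \cap \cdots \cap (T_k^g)^{-1} B.
\end{equation*}
We need the well-known uniform version of the Furstenberg--Katznelson theorem.

\begin{lemma}
\label{lem:abelianRecurrence}
For all $k$ and $\delta > 0$ there is $c_0(k,\delta) > 0$ such that $\mean_t \mu(B_t) \ge c_0(k,\delta)$ for any $k$ commuting actions of any abelian group and any $B$ with $\mu(B) \ge \delta$.
\end{lemma}
\begin{proof}
By the density Hales--Jewett theorem \cite{FK91} there is $r$ such that every subset of $\{0,\dots,k\}^r$ of density at least $\delta/2$ contains a combinatorial line.
Let $T_0$ be the trivial action and fix group elements $t_1,\dots,t_r$.
For a set of points $x$ of measure at least $\delta/2$, the words $w$ with $T_{w_1}^{t_1} \cdots T_{w_r}^{t_r} x \in B$ have density at least $\delta/2$.
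The set of $x$ for which these words include a given line $\ell$ has measure $\mu(B_{t(\ell)})$, where $t(\ell)$ is the sum of the $t_i$ over the wildcard positions of $\ell$.
Hence $\sum_\ell \mu(B_{t(\ell)}) \ge \delta/2$.
There are at most $(k+2)^r$ lines, so taking the mean over $(t_1,\dots,t_r)$ gives the result with $c_0 = (k+2)^{-r} \delta/2$.
\end{proof}

Finally we recall the box seminorms; see \cite{HK05}, \cite{Hos09} and \cite{TZ16}.
Let $\tau$ be an action of an abelian group and let $\mathcal{K} = (K_1,\dots,K_s)$ be a non-empty list of subgroups.
For bounded $f$ and $h \in K_1 \times \cdots \times K_s$ put
\begin{equation*}
\Delta_h f = \prod_{\omega \in \{0,1\}^s} \tau^{\omega \cdot h} f, \qquad [f]_{\mathcal{K}} = \mean_h \int \Delta_h f \intd\mu.
\end{equation*}
The number $[f]_{\mathcal{K}}$ is non-negative, does not depend on the order of the list, and does not increase when the subgroups are enlarged.
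For two lists one has
\begin{equation}
\label{eqn:derivative}
[f]_{\mathcal{K},\mathcal{K}'} = \mean_{h \in K_1 \times \cdots \times K_s} [\Delta_h f]_{\mathcal{K}'}.
\end{equation}
The terms on the right are non-negative.
So in a list of length at least two, replacing a member by a subgroup of index $n$ multiplies $[f]$ by at most $n$.
A \define{dual function} along $\mathcal{K}$ is a function of the form
\begin{equation*}
D = \mean_h \prod_{\omega \ne 0} \tau^{\omega \cdot h} f_\omega \qquad \text{with } |f_\omega| \le 1.
\end{equation*}
The Cauchy--Schwarz--Gowers inequality gives
\begin{equation}
\label{eqn:csg}
\Big| \int f D \intd\mu \Big| \le [f]_{\mathcal{K}}^{1/2^s}.
\end{equation}

When $\mathcal{K}$ consists of $d$ copies of the acting group we write $[f]_d$ and speak of $d$-dual functions.
Their closed span is $\lp^2(X,\mathscr{Z}_{d-1}(\tau),\mu)$, where $\mathscr{Z}_{d-1}(\tau)$ is the \define{Host--Kra factor} of order $d-1$.
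One has $[f]_d = 0$ if and only if $\condex{f}{\mathscr{Z}_{d-1}(\tau)} = 0$.

\section{Concatenation}
\label{sec:concatenation}

In this section we bound an average of box seminorms by box seminorms along sums of the original subgroups.
The principle is due to Tao and Ziegler \cite{TZ16}, and the argument below follows Kravitz, Kuca and Leng \cite{KKL24}.
We give it in full because we need it for arbitrary countable abelian groups.
Throughout, $\tau$ is an action of such a group, $|f| \le 1$, and $b$, $b'$, $b_1, b_2, \dots$ range independently over a finite set $I$.

\begin{lemma}
\label{lem:pair}
For each $b$ let $K(b)$ be a subgroup and let $\mathcal{A}(b)$ be a list of $r \ge 1$ subgroups.
Then
\begin{equation*}
\Big( \avg_b \, [f]_{\mathcal{A}(b),K(b)} \Big)^{2^{2r+1}} \le \avg_{b,b'} \, [f]_{\mathcal{A}(b),\mathcal{A}(b'),K(b) + K(b')}.
\end{equation*}
\end{lemma}
\begin{proof}
We have $[f]_{\mathcal{A}(b),K(b)} = \int f D_b \intd\mu$, where
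\begin{equation*}
D_b = \mean_{v \in K(b)} \Big( \tau^v f \cdot \mean_h \prod_{\omega \ne 0} \tau^{\omega \cdot h} \Delta_v f \Big)
\end{equation*}
and the inner mean is a dual function along $\mathcal{A}(b)$.
By Cauchy--Schwarz, the square of $\avg_b \int f D_b \intd\mu$ is at most $\avg_{b,b'} \int D_b D_{b'} \intd\mu$.
The product of a dual function along $\mathcal{A}(b)$ and one along $\mathcal{A}(b')$ is a dual function along the combined list: place the constant $1$ at the remaining vertices.
So \eqref{eqn:csg}, H\"older's inequality and \eqref{eqn:derivative} give
\begin{equation*}
\Big| \int D_b D_{b'} \intd\mu \Big|^{2^{2r}} \le \mean_{v,v'} \, [\tau^v f \cdot \tau^{v'} f]_{\mathcal{A}(b),\mathcal{A}(b')} = [f]_{\mathcal{A}(b),\mathcal{A}(b'),K(b) + K(b')},
\end{equation*}
where $(v,v')$ ranges over $K(b) \times K(b')$.
Average over $b,b'$ and use H\"older's inequality again.
\end{proof}

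\begin{lemma}
\label{lem:allPairs}
For all $s \ge 0$ and $e \ge 1$ there are positive integers $n$ and $C$ with the following property.
If $K_1(b),\dots,K_s(b)$ are subgroups and $\mathcal{E}(b)$ is a list of $e$ subgroups, then
\begin{equation*}
\Big( \avg_b \, [f]_{K_1(b),\dots,K_s(b),\mathcal{E}(b)} \Big)^C \le \avg_{b_1,\dots,b_n} [f]_{\mathcal{L}(b_1,\dots,b_n)}.
\end{equation*}
Here every member of $\mathcal{L}$ is either a member of some $\mathcal{E}(b_\alpha)$ or a sum $K_j(b_\alpha) + K_j(b_\beta)$ with $\alpha \ne \beta$, and the rule forming $\mathcal{L}$ depends only on $s$ and $e$.
\end{lemma}
\begin{proof}
We induct on $s$, the case $s = 0$ being trivial.
Put
\begin{equation*}
\mathcal{A}(b) = (K_1(b),\dots,K_{s-1}(b),\mathcal{E}(b)).
\end{equation*}
Lemma~\ref{lem:pair} and \eqref{eqn:derivative} bound a power of our average by
\begin{equation*}
\avg_{b'} \mean_h \avg_b \, [\Delta_h f]_{\mathcal{A}(b),K_s(b) + K_s(b')},
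\end{equation*}
where $h$ ranges over the product of the members of $\mathcal{A}(b')$.
For fixed $b'$ and $h$, apply the induction hypothesis to $\Delta_h f$ in the variable $b$, adjoining $K_s(b) + K_s(b')$ to $\mathcal{E}(b)$.
By Jensen's inequality and \eqref{eqn:derivative} we arrive at an average of $[f]$ along a list consisting of one copy of $\mathcal{A}(b')$, members of the lists $\mathcal{E}(b_\alpha)$, and sums of the permitted form in the variables $b_\alpha$ and $b'$.
Now fix the $b_\alpha$ and apply the induction hypothesis in the variable $b'$, taking for $\mathcal{E}$ all members other than $K_1(b'),\dots,K_{s-1}(b')$.
One more use of Jensen's inequality finishes the proof.
\end{proof}

\begin{proposition}
\label{prop:concatenation}
For all $s,q \ge 1$ there are $d \ge 2$, $n$ and $C$ with the following property.
Let $U$ and $K_1(b),\dots,K_s(b)$ be subgroups.
Suppose that $K_j(b_1) + \cdots + K_j(b_q)$ contains a finite-index subgroup of $U$ for every $j$ and all distinct $b_1,\dots,b_q$ in $I$.
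If $[f]_d = 0$ for the action $\tau|_U$, then
\begin{equation*}
\Big( \avg_b \, [f]_{U,K_1(b),\dots,K_s(b)} \Big)^C \le \frac{n^2}{|I|}.
\end{equation*}
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:allPairs} with $\mathcal{E} = (U)$.
Then apply it repeatedly to its own output, each time using the tuple of current variables as the new $b$ and the copies of $U$ as $\mathcal{E}$.
(The construction always retains at least one copy of $U$.)
After $m$ rounds, every other member of the list is a sum of subgroups $K_j(b_\alpha)$ for a single $j$ and $2^m$ different $\alpha$.
Stop when $2^m \ge q$.
Let $d$ be the length of the final list $\mathcal{L}$ and $n$ its number of variables.
If $b_1,\dots,b_n$ are distinct then every member of $\mathcal{L}$ contains a finite-index subgroup of $U$, so $[f]_{\mathcal{L}} = 0$.
The other tuples make up a proportion at most $n^2/|I|$.
\end{proof}

\section{The Characteristic Factors}
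\label{sec:characteristic}

Given commuting actions $T_1,\dots,T_k$ of $G$ and bounded functions $f_1,\dots,f_k$, we write from now on
\begin{equation*}
u(g) = \prod_{j=1}^k T_j^g f_j.
\end{equation*}

\begin{theorem}
\label{thm:characteristic}
Let $N$ be an eccentric subgroup of an amenable group $G$.
For every $k$ there is $d$, depending only on $k$ and the integer $q$ in \eqref{eqn:eccentric}, such that
\begin{equation*}
\mean_{g \in G} \bigg( \prod_{j=1}^k T_j^g f_j - \prod_{j=1}^k T_j^g \condex{f_j}{\mathscr{Z}_{d-1}(T_j|_N)} \bigg) = 0
\end{equation*}
in $\lp^2(\mu)$ for all commuting actions $T_1,\dots,T_k$ of $G$ and all $f_j$ in $\lp^\infty(\mu)$.
\end{theorem}
\begin{proof}
We may assume $k \ge 2$ and $|f_j| \le 1$.
Take $d$ from Proposition~\ref{prop:concatenation} with $s = k-1$.
By multilinearity and symmetry it is enough to show that $u$ has mean zero when $[f_1]_d = 0$ for $T_1|_N$.

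Let $e_j : N \to N^k$ be the $j$th coordinate embedding.
For $g,b \in G$ define an action $\tau_g$ of $N^k$ and homomorphisms $\kappa_{j,b} : N \to N^k$ by
\begin{gather*}
\tau_g^{(v_1,\dots,v_k)} = T_1^{v_1} T_2^{g^{-1} \cdot v_2} \cdots T_k^{g^{-1} \cdot v_k},\\
\kappa_{1,b}(t) = e_1(t), \qquad \kappa_{j,b}(t) = e_1(t) - e_j(b^{-1} \cdot t) \quad (j \ge 2).
\end{gather*}
Let $U = e_1(N)$, and for $j \ge 2$ let $K_j(b)$ be the image of $\kappa_{j,b}$.
It consists of the elements $e_1(b \cdot t) - e_j(t)$.
Hence $K_j(b_1) + \cdots + K_j(b_q)$ contains the image under $e_1$ of the subgroup \eqref{eqn:eccentric}.

\begin{claim}
For all $b,g \in G$ and every finite $\Psi \subset N$, the function
\begin{equation*}
A = \avg_{t_1,\dots,t_k \in \Psi} u\big((t_1 + \cdots + t_k) b g\big)
\end{equation*}
satisfies
\begin{equation}
\label{eqn:finiteBox}
\| A \|_2^{2^{k+1}} \le \avg_{t^0,t^1 \in \Psi^k} \int \prod_{\omega \in \{0,1\}^k} \tau_g^{\sum_j \kappa_{j,b}(t_j^{\omega_j})} f_1 \intd\mu.
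\end{equation}
\end{claim}
\begin{proof}
Write $\|A\|_2^2$ as the average of the integrals $\int A \cdot u((t_1 + \cdots + t_k)bg) \intd\mu$.
In each integral replace $x$ by
\begin{equation*}
\prod_{j=2}^k T_j^{-(bg)^{-1} \cdot t_j} x.
\end{equation*}
The factor coming from $A$ does not depend on $t_1$.
For $j \ge 2$ the factor coming from $f_j$ does not depend on $t_j$, because $T_j^{bg} T_j^{-(bg)^{-1} \cdot t_j} = T_j^{-t_j} T_j^{bg}$.
The factor coming from $f_1$ is $\tau_g^{\sum_j \kappa_{j,b}(t_j)} f_1$ evaluated at $T_1^{bg} x$.
Applying Cauchy--Schwarz once for each $t_j$ removes every factor except this last one and gives \eqref{eqn:finiteBox}.
\end{proof}

Let $\Phi$ be a left F{\o}lner sequence.
It suffices to show that the averages of $u$ tend to zero along a subsequence.
Choose $g$ uniformly from $\Phi_n$ and $x$ according to $\mu$, and let $\rho_n$ be the law of
\begin{equation*}
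\big( f_1(\tau_g^v x) \big)_{v \in N^k} \in [-1,1]^{N^k}.
\end{equation*}
It is invariant under the shift action of $N^k$.
Pass to a subsequence along which $\rho_n$ converges weakly to some $\rho$, and let $F$ be the coordinate function at $0$.
The joint law of the $U$-translates of $F$ is that of $(T_1^t f_1)_{t \in N}$ under every $\rho_n$, hence also under $\rho$.
So $[F]_d = 0$ for the action of $U$ with respect to $\rho$.

Fix finite sets $I \subset E$ and $\Psi \subset N$.
By the F{\o}lner property, the average of $u$ over $\Phi_n$ differs by $o(1)$ from the average of the functions $A$ over $g \in \Phi_n$ and $b \in I$.
The claim and Jensen's inequality give
\begin{equation*}
\limsup_{n \to \infty} \Big\| \avg_{g \in \Phi_n} u(g) \Big\|_2^{2^{k+1}} \le \avg_{b \in I} \avg_{t^0,t^1 \in \Psi^k} \int \prod_{\omega} w\Big( \sum_j \kappa_{j,b}(t_j^{\omega_j}) \Big) \intd\rho(w).
\end{equation*}
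As $\Psi$ runs through a F{\o}lner sequence in $N$, the right-hand side tends to
\begin{equation*}
\avg_{b \in I} \, [F]_{U,K_2(b),\dots,K_k(b)}.
\end{equation*}
By Proposition~\ref{prop:concatenation} this tends to zero as $|I| \to \infty$.
\end{proof}

\section{Nilspace Sequences}
\label{sec:nilspace}

Our group $N$ need not be finitely generated, so its Host--Kra factors must be described with compact nilspaces rather than nilmanifolds.
See \cite{Can17} for their basic theory.
Fix an abelian group $N$ and $d \ge 2$.
We use the following three facts.

\begin{enumerate}
\item[(N1)] A compact $(d-1)$-step nilspace is a finite tower of principal compact abelian bundles, and its translations respect this structure.
In particular every action by translations is distal.
Translations preserve cubes, even when applied to one face of codimension one, and each vertex of a $d$-cube is determined by the others.
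Given bounded Borel functions $f_\omega$, the integral of $\prod_{\omega \ne 0} f_\omega(z_\omega)$ over the $d$-cubes with $z_0 = z$ is continuous in $z$.
See \cite{Can17} and \cite{CS23}.
\item[(N2)] The factor $\mathscr{Z}_{d-1}$ of an ergodic action of $N$ is isomorphic to an action by translations on a compact $(d-1)$-step nilspace.
The isomorphism carries the Host--Kra cubic measures to the Haar measures on the spaces of cubes.
See Sections 4 and 5 of \cite{CS23}.
\item[(N3)] A minimal action of $N$ on a compact metric space is uniquely ergodic if it has finite order \cite{AJS26}.
Finite order means that, for some $d$, each vertex of a dynamical $d$-cube is determined by the others.
The dynamical cubes are the limits of configurations $((\omega \cdot h) y)_{\omega \in \{0,1\}^d}$ with $h \in N^d$.
\end{enumerate}

Call $\xi : N \to \mathbb{R}$ a \define{nilspace sequence} if $\xi(t) = \phi(tz)$, where $N$ acts by translations on a compact $(d-1)$-step nilspace $Z$, $z \in Z$ and $\phi \in C(Z)$.
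Products of nilspaces are nilspaces, so a continuous function of finitely many nilspace sequences is a nilspace sequence.

\begin{lemma}
\label{lem:uniquelyErgodic}
Let $J$ be countable and let $w \in [-1,1]^{J \times N}$.
If every row $w(j,\cdot)$ is a nilspace sequence, then the orbit closure of $w$ under the shift action of $N$ is uniquely ergodic.
\end{lemma}
\begin{proof}
Write $w(j,t) = \phi_j(t z_j)$ with $z_j \in Z_j$.
The orbit closure of $w$ is a factor of the orbit closure $Y$ of $(z_j)$ in $\prod_j Z_j$.
By (N1) the system $Y$ is distal, hence minimal.
Its dynamical $d$-cubes project to cubes in each $Z_j$, so it has finite order.
Thus $Y$ is uniquely ergodic by (N3), and so are its factors.
\end{proof}

\begin{lemma}
\label{lem:approximation}
Let $\tau$ be an action of $N$, not necessarily ergodic, and let $f$ be $\mathscr{Z}_{d-1}(\tau)$ measurable with $|f| \le 1$.
Then $f$ is an $\lp^2$ limit of functions $f'$ with $|f'| \le 1$ such that $t \mapsto f'(\tau^t x)$ is a nilspace sequence for almost every $x$.
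\end{lemma}
\begin{proof}
Approximate $f$ by linear combinations of $d$-dual functions and truncate these to $[-1,1]$.
It remains to check that $t \mapsto D(\tau^t x)$ is almost surely a nilspace sequence when $D$ is a $d$-dual function.
The averages defining $D$ converge almost everywhere along some F{\o}lner sequence.
So on almost every ergodic component $D$ is the corresponding dual function of that component, and we may assume that $\tau$ is ergodic.
Now $D$ is the conditional expectation of $\prod_{\omega \ne 0} f_\omega(x_\omega)$ given $x_0$ under the $d$-dimensional cubic measure.
It is unchanged when each $f_\omega$ is projected on $\mathscr{Z}_{d-1}(\tau)$.
By (N2) and (N1) it agrees almost everywhere with a continuous function on the nilspace factor.
\end{proof}

\section{Lifting Convergence}
\label{sec:lifting}

To pass from a subgroup $H$ to $NH$ we need slightly more than convergence for $H$.
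Call an amenable group $G$ \define{convergent} if the following hold for all $k$, all commuting actions $T_1,\dots,T_k$ of $G$ and all bounded $f_1,\dots,f_k$.
\begin{enumerate}
\item[(C1)] The function $u$ has a mean in $\lp^2(\mu)$.
\item[(C2)] If $R$ is an action of an abelian group $\Lambda$ commuting with every $T_j$, then the function $Q(s,g) = \int u(g) \cdot R^s u(g) \intd\mu$ satisfies
\begin{equation*}
\mean_{s \in \Lambda} \mean_{g \in G} Q(s,g) = \mean_{g \in G} \mean_{s \in \Lambda} Q(s,g).
\end{equation*}
\end{enumerate}
All the means in (C2) exist once (C1) is known for every system.
Indeed, $Q(s,g)$ is the integral of $\prod_j T_j^g (f_j \cdot R^s f_j)$, and its mean over $g$ is a positive-definite function of $s$.
Also
\begin{equation}
\label{eqn:relativeSquare}
\mean_s Q(s,g) = \int \prod_{j=1}^k (T_j \times T_j)^g (f_j \otimes f_j) \intd(\mu \otimes_{\mathscr{I}} \mu),
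\end{equation}
where $\mu \otimes_{\mathscr{I}} \mu$ is the relatively independent self-joining over the $R$-invariant sets.
Nilpotent groups are convergent, by Theorem~\ref{thm:walsh} and Lemma~\ref{lem:fubini} applied to $\Lambda \times G$.

\begin{theorem}
\label{thm:lifting}
Let $G = NH$, where $N$ is eccentric in $G$ and $H$ is a convergent subgroup.
Then $G$ is convergent.
\end{theorem}
\begin{proof}
We first prove (C1).
By Theorem~\ref{thm:characteristic} and Lemma~\ref{lem:approximation} we may assume that $|f_j| \le 1$ and that
\begin{equation*}
\xi_j(x) = \big( f_j(T_j^t x) \big)_{t \in N}
\end{equation*}
is a nilspace sequence for every $j$ and almost every $x$.

Let $W = [-1,1]^{\{1,\dots,k\} \times N}$, with rows $w_1,\dots,w_k$ and shift action $\sigma$ of $N$.
Let $\mathcal{M}$ be the compact space of $\sigma$-invariant probability measures on $W$.
A \define{product function} on $W$ is one of the form $\phi(w) = \prod_j \phi_j(w_j)$ with each $\phi_j$ continuous.
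For finite $\Psi \subset N$ put $A_\Psi \phi = \avg_{t \in \Psi} \sigma^t \phi$.
Define
\begin{equation*}
\zeta(g,x) = \big( \xi_1(T_1^g x),\dots,\xi_k(T_k^g x) \big) \in W,
\end{equation*}
so that $\zeta(tg,x) = \sigma^t \zeta(g,x)$.
By Lemma~\ref{lem:uniquelyErgodic}, for almost every $x$ the orbit closure of $\zeta(g,x)$ carries a unique invariant measure $m(g,x)$.
It depends only on $x$ and the coset $Ng$.
It is the limit of the empirical measures of $\zeta(g,x)$, so it is measurable in $x$.
With $\phi_0(w) = \prod_j w(j,0)$ we have $u(g)(x) = \phi_0(\zeta(g,x))$.
Put
\begin{equation*}
\bar u(g)(x) = \int \phi_0 \intd m(g,x).
\end{equation*}
We will show that $\bar u$ has a mean and that $u - \bar u$ has mean zero.

To study the measures $m(g,x)$ we build a system on which $N$ and $H$ commute.
For $\gamma = (a_1,\dots,a_k)$ in $H^k$ write $\gamma x = T_1^{a_1} \cdots T_k^{a_k} x$.
Define a map $\Xi$ from $X$ to $\Omega = [-1,1]^{\{1,\dots,k\} \times H^k \times N}$ by
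\begin{equation}
\label{eqn:array}
\Xi(x)(j,\gamma,t) = f_j(T_j^t \gamma x).
\end{equation}
Right multiplication of the index $\gamma$ gives commuting actions $S_1,\dots,S_k$ of $H$ on $\Omega$ with $\Xi \circ T_j^a = S_j^a \circ \Xi$.
They commute with the shift in the index $t$, which we again call $\sigma$.
By Lemma~\ref{lem:uniquelyErgodic} the $\sigma$-orbit closure of $\Xi(x)$ almost surely carries a unique invariant measure $\nu_x$.
By uniqueness, $S_j^a$ sends $\nu_x$ to $\nu_{T_j^a x}$.
So $\nu = \int \nu_x \intd\mu(x)$ is invariant under $\sigma$ and all the $S_j$.

For $a \in H$ let $\pi_a : \Omega \to W$ be the map whose $j$th row is $(S_j^a \omega)(j,1,\cdot)$.
It commutes with $\sigma$ and takes $\Xi(x)$ to $\zeta(a,x)$, so it takes $\nu_x$ to $m(a,x)$.
If $\phi$ is a product function then
\begin{equation}
\label{eqn:pullback}
\phi \circ \pi_a = \prod_{j=1}^k S_j^a F_j, \qquad \text{where } F_j(\omega) = \phi_j(\omega(j,1,\cdot)).
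\end{equation}
By (C1) for $H$, the function $a \mapsto \phi_0 \circ \pi_a$ has a mean in $\lp^2(\nu)$.
Integration against $\nu_x$ is a contraction from $\lp^2(\nu)$ to $\lp^2(\mu)$ that takes $\phi_0 \circ \pi_a$ to $\bar u(a)$.
Thus $\bar u$ has a mean on $H$, and by Lemma~\ref{lem:fubini} it has one on $G$.

Now let $\Phi$ be a left F{\o}lner sequence in $G$.
Choose $g$ uniformly from $\Phi_n$ and $x$ according to $\mu$, and let $P_n$ be the law of $(\zeta(g,x),m(g,x))$ on $W \times \mathcal{M}$.
Pass to a subsequence along which $P_n$ converges weakly to some $P$.
It suffices to show that the averages of $u - \bar u$ tend to zero along this subsequence.

\begin{claim}
For $P$-almost every $(\zeta,m)$ the measure $m$ is ergodic.
\end{claim}
\begin{proof}
Fix a product function $\phi$ and consider the continuous function
\begin{equation*}
V_\Psi(m) = \int (A_\Psi \phi)^2 \intd m - \Big( \int \phi \intd m \Big)^2
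\end{equation*}
on $\mathcal{M}$.
Put $Q(s,a) = \int (\phi \circ \pi_a) \cdot \sigma^s (\phi \circ \pi_a) \intd\nu$.
Each $\nu_x$ is ergodic, so for $a \in H$
\begin{equation*}
\int V_\Psi(m(a,x)) \intd\mu(x) = \avg_{s,s' \in \Psi} Q(s - s',a) - \mean_{s \in N} Q(s,a).
\end{equation*}
The left-hand side extends to a function on $G$ that is constant on the cosets of $N$.
Lemma~\ref{lem:fubini} therefore gives
\begin{equation*}
\int V_\Psi(m) \intd P = \avg_{s,s' \in \Psi} \mean_{a \in H} Q(s - s',a) - \mean_{a \in H} \mean_{s \in N} Q(s,a).
\end{equation*}
By \eqref{eqn:pullback} and (C2) for $H$, this tends to zero as $\Psi$ runs through a F{\o}lner sequence.
By the mean ergodic theorem, $V_\Psi(m)$ tends to the variance of the projection of $\phi$ on the invariant functions in $\lp^2(m)$.
So that projection is constant for almost every $m$.
Apply this to countably many product functions whose span is dense in $C(W)$.
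\end{proof}

\begin{claim}
For $P$-almost every $(\zeta,m)$ the support of $m$ is uniquely ergodic.
\end{claim}
\begin{proof}
For every $g$ and $t$, the $j$th row of $\sigma^t \zeta(g,x)$ has the same law as $\xi_j(x)$.
Hence this is also the law of the $j$th row under $\int m(g,x) \intd\mu(x)$, and therefore under $\int m \intd P$.
By Lusin's theorem this law is concentrated on a $\sigma$-compact set of nilspace sequences.
So for almost every $m$, the rows of $m$-almost every $w$ are nilspace sequences.
Since $m$ is ergodic, its support is the orbit closure of $m$-almost every $w$.
Now use Lemma~\ref{lem:uniquelyErgodic}.
\end{proof}

\begin{claim}
For $P$-almost every $(\zeta,m)$ we have $\zeta \in \supp m$.
\end{claim}
\begin{proof}
Suppose not.
Since $W$ is second-countable, we can find an open set $O = O_1 \times \cdots \times O_k$, a non-negative continuous function $\phi$ equal to $1$ on $O$, and $\delta > 0$ such that
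\begin{equation*}
P\Big( \zeta \in O \text{ and } \int \phi \intd m = 0 \Big) > \delta.
\end{equation*}
Let $c_0 = c_0(k,\delta)$ be as in Lemma~\ref{lem:abelianRecurrence}.
The conditions $\zeta \in O$ and $\int \phi \intd m < c_0/2$ define an open set, which has $P_n$ measure greater than $\delta$ for large $n$.
So there is $g \in G$ for which
\begin{equation*}
B = \Big\{ x \,:\, \zeta(g,x) \in O \text{ and } \int \phi \intd m(g,x) < c_0/2 \Big\}
\end{equation*}
has measure greater than $\delta$.
Suppose that $T_j^{g^{-1} \cdot t} x \in B$ for every $j$.
Since $T_j^g T_j^{g^{-1} \cdot t} = T_j^{tg}$, we get $\xi_j(T_j^{tg} x) \in O_j$ for every $j$, which says that $\sigma^t \zeta(g,x) \in O$.
Applying Lemma~\ref{lem:abelianRecurrence} to the commuting actions $t \mapsto T_j^{g^{-1} \cdot t}$ of $N$, we obtain
\begin{equation*}
c_0 \le \mean_{t \in N} \int_B \phi(\sigma^t \zeta(g,x)) \intd\mu(x) = \int_B \int \phi \intd m(g,x) \intd\mu(x) \le \frac{c_0}{2},
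\end{equation*}
a contradiction.
\end{proof}

By the last two claims, $A_\Psi \phi_0(\zeta) \to \int \phi_0 \intd m$ for $P$-almost every $(\zeta,m)$ as $\Psi$ runs through a F{\o}lner sequence in $N$.
For fixed $\Psi$, the F{\o}lner property lets us replace $u(g)$ by $\avg_{t \in \Psi} u(tg) = A_\Psi \phi_0(\zeta(g,\cdot))$ in an average over $\Phi_n$.
Hence
\begin{equation*}
\limsup_{n \to \infty} \Big\| \avg_{g \in \Phi_n} \big( u(g) - \bar u(g) \big) \Big\|_2^2 \le \int \Big| A_\Psi \phi_0(\zeta) - \int \phi_0 \intd m \Big|^2 \intd P(\zeta,m).
\end{equation*}
The right-hand side tends to zero by dominated convergence.
This proves (C1).

For (C2), let $f_j$ be arbitrary functions with $|f_j| \le 1$ and let $R$, $\Lambda$ and $Q$ be as in that condition.
Define $\Omega$ and $\Xi$ by \eqref{eqn:array} with $H^k \times \Lambda$ in place of $H^k$.
The averages over $t$ of the laws of $\sigma^t \Xi(x)$ converge weakly to a measure $\nu$.
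Indeed, each $\gamma$ normalizes $T_j|_N$, so Theorem~\ref{thm:walsh} applies to any monomial in the coordinates.
The measure $\nu$ is invariant under $H^k \times \Lambda$.
For this system and the functions $\omega(j,1,0)$, the function occurring in (C2) is $(s,a) \mapsto \mean_t Q(s,ta)$.
Therefore
\begin{align*}
\mean_s \mean_g Q(s,g) &= \mean_s \mean_a \mean_t Q(s,ta) = \mean_a \mean_s \mean_t Q(s,ta)\\
&= \mean_a \mean_t \mean_s Q(s,ta) = \mean_g \mean_s Q(s,g).
\end{align*}
The first and last equalities follow from (C1), \eqref{eqn:relativeSquare} and Lemma~\ref{lem:fubini}.
The second is (C2) for $H$.
The third holds because, for fixed $a$, the function $Q(s,ta)$ has a mean on $\Lambda \times N$ by Theorem~\ref{thm:walsh}.
\end{proof}

\section{Recurrence Results}
\label{sec:recurrence}

Call $G$ \define{good} if it is convergent and, for all $k$ and $\delta > 0$, there is $c_G(k,\delta) > 0$ such that
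\begin{equation*}
\mean_{g \in G} \mu(B_g) \ge c_G(k,\delta)
\end{equation*}
for any $k$ commuting actions of $G$ and any $B$ with $\mu(B) \ge \delta$.
To prove Theorem~\ref{thm:main} we show that the groups listed there are good.
Because means exist along every F{\o}lner sequence, positivity can be checked one coset at a time.

\begin{lemma}
\label{lem:positivity}
Let $G = NH$ be convergent, where $N$ is a good normal subgroup and $H$ is a good subgroup.
Then $G$ is good.
\end{lemma}
\begin{proof}
Let $\mu(B) \ge \delta$ and put $\eta = c_H(k,\delta)/2$.
The set of $a \in H$ with $\mu(B_a) \ge \eta$ has lower density at least $\eta$ along any left F{\o}lner sequence in $H$.
Fix such an $a$.
If $x$ and all the points $T_j^{a^{-1} t a} x$ lie in $B_a$, then $x \in B_{ta}$.
Since $N$ is good, the actions $t \mapsto T_j^{a^{-1} t a}$ give
\begin{equation*}
\mean_{t \in N} \mu(B_{ta}) \ge c_N(k,\eta).
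\end{equation*}
This mean exists for every $a \in G$, by (C1) for the same actions and the functions $T_j^a 1_B$.
By Lemma~\ref{lem:fubini} we can take $c_G(k,\delta) = \eta \, c_N(k,\eta)$.
\end{proof}

\begin{theorem}
\label{thm:good}
The following groups are good:
\begin{enumerate}
\item abelian groups and finitely generated nilpotent groups;
\item groups $G = NH$ with $N$ eccentric in $G$ and $H$ good;
\item groups having a good subgroup of finite index.
\end{enumerate}
\end{theorem}
\begin{proof}
Nilpotent groups are convergent, so abelian groups are good by Lemma~\ref{lem:abelianRecurrence}.
Finitely generated nilpotent groups are then good by Lemma~\ref{lem:positivity} and induction along a subnormal series with cyclic factors.
Part (2) follows from Theorem~\ref{thm:lifting} and Lemma~\ref{lem:positivity}.

For (3), let $G_0$ be good and of finite index in $G$.
A left F{\o}lner sequence $\Phi$ in $G$ gives each coset $G_0 r$ density $1/[G:G_0]$, and the sets $\Phi_n r^{-1} \cap G_0$ form a left F{\o}lner sequence in $G_0$.
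For $g \in G_0$ we have
\begin{equation*}
u(gr) = \Big( \prod_{j=1}^k T_j^g f_j' \Big) \circ T_1^r \cdots T_k^r, \qquad \text{where } f_j' = f_j \circ \prod_{l \ne j} T_l^{r^{-1}}.
\end{equation*}
So (C1) and (C2) for $G$ follow, coset by coset, from the same properties of $G_0$.
The trivial coset gives the lower bound $c_{G_0}(k,\delta)/[G:G_0]$.
\end{proof}

It remains to find eccentric subgroups.
For $H_0 \le G$ let $[N,H_0]$ be the subgroup generated by the elements $h \cdot t - t$ with $h \in H_0$ and $t \in N$.
It suffices to let $h$ range over a generating set.
Hence \eqref{eqn:eccentric} is $[N,H_0]$ for the subgroup $H_0$ generated by the elements $b_i b_1^{-1}$.

\begin{lemma}
\label{lem:eccentric}
Let $G = NH$ with $N$ abelian and normal.
Suppose that $H$ is infinite, finitely generated and nilpotent, or that $H = \BS(1,n)$ with $n \ge 2$.
If $N/[N,H_0]$ is finite for every finite-index subgroup $H_0$ of $H$, then $N$ is eccentric.
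\end{lemma}
\begin{proof}
We need an infinite set $E \subset H$ and an integer $q$ such that, for all distinct $b_1,\dots,b_q$ in $E$, the $b_i b_1^{-1}$ generate a subgroup of finite index.

If $H$ is nilpotent, its abelianization modulo torsion is $\mathbb{Z}^e$ with $e \ge 1$.
A subgroup has finite index in $H$ as soon as its image has finite index in $\mathbb{Z}^e$.
Let $E$ consist of one lift of each point $(i,i^2,\dots,i^e)$ with $i \in \mathbb{N}$.
Any $e+1$ of these points are affinely independent, so $q = e+1$ works.

Regard $\BS(1,n)$ as the group of maps $y \mapsto n^i y + v$ with $v \in \mathbb{Z}[1/n]$.
Let $E$ consist of the maps $\beta_i(y) = n^i y + n^{2i}$ and take $q = 3$.
For $i \ne l$ the map $\beta_i \beta_l^{-1}$ is a non-trivial dilation with fixed point $-n^{i+l}$.
Two such maps with the same $l$ and different $i$ do not commute.
So the group they generate contains a translation by some $v \ne 0$, and hence all translations in $v\mathbb{Z}[1/n]$.
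It therefore has finite index.
\end{proof}

The next lemma is a standard consequence of the vanishing theorem of Robinson \cite{Rob76}.
In the form we need, it says that a nilpotent group has zero cohomology with coefficients in any finite-dimensional rational representation having no trivial composition factor.

\begin{lemma}
\label{lem:finiteRank}
Every finitely generated abelian-by-nilpotent group $G$ of finite rank has a finite-index subgroup $NH$ in which $N$ is abelian and normal, $H$ is finitely generated and nilpotent, and $N/[N,H_0]$ is finite for every finite-index subgroup $H_0$ of $H$.
\end{lemma}
\begin{proof}
Let $A$ be an abelian normal subgroup with $G/A$ nilpotent.
By theorems of P.~Hall (see Chapter 4 of \cite{LR04}), $A$ is a Noetherian $G$-module and $G$ is residually finite.
The torsion subgroup of $A$ then has finite exponent and finite rank, so it is finite.
Passing to a finite-index subgroup, we may assume that $A$ is torsion-free and that the image of $G$ in the automorphism group of $V = A \otimes \mathbb{Q}$ has connected Zariski closure.

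By the vanishing theorem $V = V_0 \oplus V_1$, where $G$ acts unipotently on $V_0$ and $V_1$ has no trivial composition factor.
Put $N = A \cap V_1$, so that $N \otimes \mathbb{Q} = V_1$.
Since $A/N$ embeds in $V_0$, the group $G/N$ is nilpotent.
A finite-index subgroup $G_0$ of $G$ has the same Zariski closure as $G$, so $V_1$ has no trivial quotient as a $G_0$-module.
Thus $N/[N,G_0]$ is a torsion group.
It is finitely generated because $N$ is a finitely generated $G_0$-module, so it is finite.

Enlarging $N$ to $V_1$ embeds $G$ in an extension of $G/N$ with kernel $V_1$.
By the vanishing theorem this extension is a semidirect product $V_1 \rtimes C$ with $C \cong G/N$.
Since $G$ is finitely generated, it lies in $\frac{1}{l} N \rtimes C$ for some positive integer $l$.
Its index there is $|N/lN|$, which is finite.
So $H = G \cap C$ has finite index in $C$, and $NH$ has finite index in $G$.
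Finally $[N,H_0] = [N,NH_0]$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:good}(3) we may pass to finite-index subgroups, and virtually abelian groups are good.
In each case we write the group as $NH$ with $N$ abelian and normal, and we may then assume that $H$ is infinite.

In case (a), Lemmas~\ref{lem:finiteRank} and \ref{lem:eccentric} provide an eccentric $N$ and a finitely generated nilpotent $H$.
So $G$ is good by Theorem~\ref{thm:good}.
In particular $\BS(1,n)$ is good.

In case (b), take $N = \bigoplus_H F$.
Then $N/[N,H_0]$ is isomorphic to $F^{[H:H_0]}$, so $N$ is eccentric by Lemma~\ref{lem:eccentric}.
The group $H$ is good, so Theorem~\ref{thm:good} applies again.

In case (c), take $N = R$, $E = H$ and $q = 2$.
The subgroup \eqref{eqn:eccentric} is the non-zero ideal $(b_2 - b_1) R$, so $N$ is eccentric, and $H$ is abelian.
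\end{proof}

\section{Further Results}
\label{sec:further}

Recall that a subset of $G$ is \define{syndetic} if $G$ is a finite union of its left translates.

\begin{corollary}
\label{cor:combinatorial}
Let $G$ be as in Theorem~\ref{thm:main}, let $\lambda$ be a left-invariant mean on $G^k$, and let $A \subset G^k$ satisfy $\lambda(A) \ge \delta > 0$.
Then for a syndetic set of $g \in G$, the set of $(x_1,\dots,x_k) \in A$ such that all of
\begin{equation*}
(g x_1,x_2,\dots,x_k), \quad (x_1,g x_2,\dots,x_k), \quad \dots, \quad (x_1,x_2,\dots,g x_k)
\end{equation*}
belong to $A$ has $\lambda$ mean at least $c(G,k,\delta)/2$.
\end{corollary}
\begin{proof}
Let $X$ be the Stone space of the countable algebra generated by the left translates of $A$, with the measure $\mu$ induced by $\lambda$.
Left translation in the $k$ coordinates gives commuting actions of $G$ on $X$.
If $B$ corresponds to $A$, then the set in the statement has mean $\mu(B_g)$.
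By Theorem~\ref{thm:main}, the set of $g$ with $\mu(B_g) \ge c/2$ has positive lower density along every left F{\o}lner sequence.
Such a set is syndetic, since otherwise its complement would contain a right translate of every finite set.
\end{proof}

The next consequence needs no assumption on $G/N$.
Unlike the corresponding results for commuting transformations, it also assumes nothing about the relation between different actions.

\begin{corollary}
Let $N$ be an eccentric subgroup of an amenable group $G$ and let $T_1,\dots,T_k$ be commuting actions of $G$.
If each $T_j|_N$ is weakly mixing, then the averages \eqref{eqn:average} converge in $\lp^2(\mu)$ to $\prod_j \int f_j \intd\mu$.
\end{corollary}
\begin{proof}
The Host--Kra factors of a weakly mixing action are trivial, so this follows from Theorem~\ref{thm:characteristic}.
\end{proof}

The factors in Theorem~\ref{thm:characteristic} cannot be replaced by the $T_j|_N$ invariant sets.
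To see this, let $K$ be a countably infinite field and let $G = K \rtimes K^\times$.
Let $X$ be the compact group dual to the additive group of $K[v_1,v_2,v_3,h_1,h_2,h_3]$.
For $g = (t,a)$ let $T_j^g$ be the automorphism of $X$ dual to the substitution $(v_j,h_j) \mapsto (a v_j + t, a h_j)$.
Let $f_j$ be the complex character of $X$ given by the polynomial
\begin{equation*}
p_j = v_j (h_{j+1} - h_{j+2}) + h_j (v_{j+1} - v_{j+2}),
\end{equation*}
with indices taken modulo $3$.
The $j$th substitution turns $p_j$ into $a p_j + t(h_{j+1} - h_{j+2})$.
Since $p_1 + p_2 + p_3 = 0$, we get $T_1^g f_1 \cdot T_2^g f_2 \cdot T_3^g f_3 = 1$ for all $g$.
On the other hand the characters $T_j^t f_j$ with $t \in K$ are distinct, so $f_j$ is orthogonal to the $T_j|_N$ invariant functions.

Our argument uses two features of $G$.
The subgroup $N$ must be abelian for the concatenation estimate, and it must have a good supplement $H$ for the construction of $\Omega$.
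So the method does not reach the extension of the integer Heisenberg group by a hyperbolic automorphism, or $\mathbb{Z} \wr \mathbb{Z}$.
We do not know whether Theorem~\ref{thm:main} holds for every $k$ in these two groups.

\end{document}
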